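\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ur}{\underline{r}}
\newcommand{\ovr}{\overline{r}}

\title{Ordering of point processes and percolation\\ by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B{\l}aszczyszyn and Yogeshwaran enclosed the critical radius of a Boolean model
between two nonstandard radii, which move in opposite directions along the
directionally convex ($dcx$) order. They also proved that point processes
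smaller than a Poisson process have a non-trivial phase transition, for
ordinary percolation and for $k$-percolation, with bounds depending on the
process only through its intensity. We give a short, self-contained proof of
these results. Earlier proofs of $k$-percolation combine a comparison of Laplace
transforms, a Chernoff bound and a count of contours in $\Z^d$. We replace them
by the pigeonhole principle and a count of planar walks with three kinds of
steps, borrowed from Lipschitz percolation. The argument needs neither
stationarity nor simplicity, and it improves the explicit upper bound on the
critical radius in every dimension $d\ge2$. Separately, we show that the upper
nonstandard radius of the Poisson process is infinite.
\end{abstract}

\section{Introduction}

\paragraph{Heuristic}
Place a ball of radius $r$ at each point of a point process $\Phi$ on $\R^d$,
$d\ge2$, and let $r_c(\Phi)$ be the radius at which an unbounded component
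appears. More generally, let $r_c^k(\Phi)$ be the corresponding radius for the
region covered by at least $k$ balls. Small balls can percolate only if the
process crowds its points along long chains. Large balls can fail to percolate
only if it leaves large holes. Moment measures control the first phenomenon and
void probabilities the second. So a process which clusters less than a Poisson
process, in both senses, should have a non-degenerate critical radius.

\paragraph{Comparison results}
B{\l}aszczyszyn and Yogeshwaran \cite{BY11} turned this into a theorem with two
parts. The first concerns a radius $\ur_c$ defined by the expected number of
occupied paths and a radius $\ovr_c$ defined by the expected number of vacant
contours. If $\Phi_1$ is stationary and smaller than $\Phi_2$ in $dcx$ order,
then
\begin{equation}\label{e:sandwich}
\ur_c(\Phi_2)\le\ur_c(\Phi_1)\le r_c(\Phi_1)\le\ovr_c(\Phi_1)\le\ovr_c(\Phi_2).
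\end{equation}

\paragraph{Non-trivial phase transitions}
The second part says that every stationary $\Phi$ which is $dcx$ smaller than
the Poisson process of intensity $\lambda$ satisfies
\begin{equation}\label{e:transition}
0<c(\lambda)\le r_c(\Phi)\le r_c^k(\Phi)\le c(\lambda,k)<\infty .
\end{equation}
For $k=1$, and for \eqref{e:sandwich} with deterministic grains, it is enough in
\cite{BY11} that void probabilities and moment measures be ordered. We prove
both parts under these weaker assumptions, for all $k$ and for random grains.
The examples of \cite{BY11} and its application to SINR graphs are not
discussed here.

\paragraph{Method}
The main simplification is in the upper bound of \eqref{e:transition}. We put
disjoint balls at the sites of a planar grid and call a site closed when its
ball holds fewer than $k$ points. Cut each ball into $2k-1$ pieces. A closed
site has $k$ empty pieces, so void probabilities alone control closed sites.
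Now let a walker move diagonally downwards at will, but upwards only out of
closed sites. A first moment bound shows that it cannot climb far, and the
highest sites it reaches form an infinite open path. Thus both halves of
\eqref{e:transition} come from counting paths. No contours or duality are
involved, and the dimension enters only through the volume of a ball.

\paragraph{Related work}
The shortest earlier treatment known to us is in the two articles
\cite{BY13,BY14} which grew out of \cite{BY11}; see also the survey \cite{BY15}.
In \cite{BY13}, \eqref{e:transition} is extended to simple, stationary, weakly
sub-Poisson processes. The void inequality is first upgraded to an inequality
of Laplace transforms, then Chernoff's bound is applied, and the proof ends with
a Peierls argument in $\Z^d$. That last step is also used for $k=1$. It rests on
an exponential bound for the number of minimal separating sets, which is quoted
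in \cite{BY11} and whose usual proof needs a theorem on the connectivity of
boundaries, such as that of \cite{Timar}. Our proof of \eqref{e:transition} uses
none of these three steps.

Several of our ingredients are borrowed. The walker is due to Dirr, Dondl,
Grimmett, Holroyd and Scheutzow \cite{DDGHS}, who used it to construct open
Lipschitz surfaces in independent percolation. The threshold $1/8$ in
Lemma~\ref{l:walk} is that of Grimmett and Holroyd \cite{GH}. Versions for
dependent fields appear in \cite{GS,DJS}. We have not seen the device applied to
\eqref{e:transition}. Counting occupied paths directly with moment measures, and
the resulting lower bound on $r_c$, go back to \cite[Proposition~6.1]{BY14}. The
thinning argument of Lemma~\ref{l:void} is adapted from
\cite[Lemma~3.2]{BY13}. The bounds $\ur_c\le r_c\le\ovr_c$ are proved along the
lines of \cite{BY11}. Everything we use from these sources is proved in full
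below.

\paragraph{Summary of results}
Write $\kappa_d$ for the volume of the unit ball.
\begin{itemize}
\item \emph{The inequalities \eqref{e:sandwich} hold for random grains when void
probabilities and moment measures are ordered} (Corollary~\ref{c:sandwich}).
This recovers Corollary~4.2, Proposition~4.5 and Remark~4.6 of \cite{BY11}.
\item \emph{Every weakly sub-Poisson process of intensity $\lambda$ satisfies}
\[
\frac12\Bigl(\frac1{\lambda\kappa_d}\Bigr)^{1/d}\le r_c(\Phi)\le r_c^k(\Phi)\le
(1+\sqrt2)\Bigl(\frac{(4k-1/k)\log2}{\lambda\kappa_d}\Bigr)^{1/d}
\]
(Corollary~\ref{c:transition}). This recovers Propositions~5.3, 5.5, 5.6 and
Corollary~5.7 of \cite{BY11}, including their explicit bounds
(Remark~\ref{r:constants}).
\item \emph{For the Poisson process, $\ovr_c=\infty$}
(Proposition~\ref{p:infinite}). Finiteness of this radius was left open in
\cite{BY11,BY13}. The other proofs do not use this result.
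\end{itemize}

\paragraph{Paper organization}
Section~\ref{s:notation} contains the definitions and Section~\ref{s:orders} two
lemmas about the orders. We prove \eqref{e:sandwich} in
Section~\ref{s:comparison} and \eqref{e:transition} in
Section~\ref{s:transition}. The latter section does not depend on
Section~\ref{s:comparison}, and uses only Lemma~\ref{l:moment} from
Section~\ref{s:orders}.

\section{Definitions and notation}\label{s:notation}

\subsection{Point processes}
A point process (pp) $\Phi$ is a random counting measure on $\R^d$ whose mean
measure is finite on bounded Borel sets. It is \emph{simple} if it has no
multiple points. Its $n$th moment measure is
$\alpha^n=\sE(\Phi^{\otimes n})$. We write $\Phi_\lambda$ for the Poisson pp of
intensity $\lambda\in(0,\infty)$, $\|B\|$ for Lebesgue measure, $O$ for the
origin and $B_x(r)$ for the closed ball. A \emph{dyadic cube} is a set
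$2^{-j}(z+(0,1]^d)$ with $z\in\Z^d$ and $j\in\{0,1,\dots\}$.

\subsection{Boolean model}\label{ss:boolean}
Let $G$ be a random closed set and $G^{(r)}=G+B_O(r)$. The Boolean model
$C(\Phi,G)$ is the union of the \emph{grains} $X+G_X$ over the \emph{germs}
$X\in\Phi$, where, given $\Phi$, the $G_X$ are independent copies of $G$. As in
\cite{BY11}, all Boolean models are assumed locally finite: almost surely each
compact set meets finitely many grains. This is automatic for balls of a fixed
radius. A set \emph{percolates} if it has an unbounded connected subset. With
$C_k(\Phi,r)=\{y:\Phi(B_y(r))\ge k\}$, put
\begin{align*}
r_c(\Phi,G)&=\inf\{r>0:\sP(C(\Phi,G^{(r)})\text{ percolates})>0\},\\
r_c^k(\Phi)&=\inf\{r>0:\sP(C_k(\Phi,r)\text{ percolates})>0\}.
\end{align*}
We omit $G$ when $G=\{O\}$, so that $r_c(\Phi)=r_c^1(\Phi)\le r_c^k(\Phi)$.

Any two points $x,y$ of a connected subset of a Boolean model are joined by a
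finite \emph{chain} of grains, each meeting the next. Indeed, the grains which
can be reached from $x$ by a chain, and the remaining grains, have disjoint
closed unions.

\subsection{Orders}
Write $\Phi_1\le_\nu\Phi_2$ and $\Phi_1\le_\alpha\Phi_2$ if, respectively,
\[
\sP(\Phi_1(B)=0)\le\sP(\Phi_2(B)=0),\qquad
\sE\prod_{i=1}^n\Phi_1(B_i)\le\sE\prod_{i=1}^n\Phi_2(B_i),
\]
for all bounded Borel sets $B$, and for all $n$ and all disjoint bounded Borel
sets $B_1,\dots,B_n$. A pp of constant intensity $\lambda$ is \emph{weakly
sub-Poisson} if it is smaller than $\Phi_\lambda$ in both senses.

A function $f$ on $\R^n$ is $dcx$ if all its second differences in the
coordinate directions, mixed or not, are non-negative. The relation
$\Phi_1\le_{dcx}\Phi_2$ means that $\sE f(\Phi_j(B_1),\dots,\Phi_j(B_n))$ is at
most as large for $j=1$ as for $j=2$, for all bounded Borel $B_i$ and all $dcx$
functions $f$ for which the expectations exist.\footnote{Requiring both
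expectations to be finite makes no difference below when $\Phi_2$ has locally
finite moment measures, as $\Phi_\lambda$ does. Testing with $(x-t)^+$ and
integrating over $t$ shows that $\Phi_1$ then has them too.} Restricting to
increasing or decreasing $f$ defines the $idcx$ and $ddcx$ orders. The test
functions $(1-x)^+$ and $\prod_ix_i^+$ show that $\le_{ddcx}$ implies $\le_\nu$
and that $\le_{idcx}$ implies $\le_\alpha$. Hence $\le_{dcx}$ implies both. We
need nothing else about these orders.

\section{Ordering of moment measures and void probabilities}\label{s:orders}

A \emph{cell} in $(\R^d)^n$ is a product of $n$ distinct dyadic cubes of equal
size. Every open set of $n$-tuples with distinct entries is a union of cells.

\begin{lem}\label{l:moment}
If $\Phi_1\le_\alpha\Phi_2$, then $\alpha_1^n(U)\le\alpha_2^n(U)$ for every
union $U$ of cells.
\end{lem}

\begin{proof}
The inequality holds for one cell by assumption. Two cells are nested or
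disjoint, so the maximal cells contained in $U$ form a countable partition
of~$U$.
\end{proof}

The next lemma is needed only for random grains. For a deterministic compact
grain its conclusion is the assumption, applied to the set $\{b-g:b\in B,g\in
G\}$.

\begin{lem}\label{l:void}
If $\Phi_1\le_\nu\Phi_2$ are simple and $B$ is a finite union of cubes, then
\[
\sP(C(\Phi_1,G)\cap B=\emptyset)\le\sP(C(\Phi_2,G)\cap B=\emptyset).
\]
\end{lem}

\begin{proof}
The two sides equal $\sE\prod_{X\in\Phi_i}(1-p(X))$, $i=1,2$, where
$p(x)=\sP((x+G)\cap B\ne\emptyset)$. By bounded convergence, it suffices to
compare these expressions for Borel $p:\R^d\to[0,1]$ with bounded support.

Give the dyadic cubes of side $2^{-j}$ independent labels, uniform on $[0,1]$
and independent of the pp. Let $W_j$ be the set of $x$ whose cube has a label
below $p(x)$. Conditioning on the labels gives
$\sP(\Phi_1(W_j)=0)\le\sP(\Phi_2(W_j)=0)$. On the other hand,
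\[
\sP(\Phi_i(W_j)=0\mid\Phi_i)=\prod_{X\in\Phi_i}(1-p(X))
\]
as soon as the finitely many points of $\Phi_i$ in the support of $p$ lie in
different cubes. Let $j\to\infty$ and use bounded convergence.
\end{proof}

\section{Comparison of critical radii of Boolean models}\label{s:comparison}

\subsection{Void probabilities and the upper radius}\label{ss:upper}
Join two vertices of $n^{-1}\Z^d$ when their sup-distance is $1/n$. A set of
vertices \emph{blocks} if it meets every infinite self-avoiding path from $O$. A
\emph{contour} is a minimal blocking set. By K\"onig's lemma every blocking set
contains a finite one, and hence a finite contour. Let $\Gamma_n$ be the set of
contours, let $Q_\gamma=\gamma+(-\frac1{2n},\frac1{2n}]^d$, and define
\[
\ovr_c(\Phi,G)=\inf\Bigl\{r>0:\sum_{\gamma\in\Gamma_n}
\sP\bigl(C(\Phi,G^{(r)})\cap Q_\gamma=\emptyset\bigr)<\infty
\text{ for all }n\ge1\Bigr\}.
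\]

\begin{prop}\label{p:upper}
\begin{enumerate}
\item We always have $r_c(\Phi,G)\le\ovr_c(\Phi,G)$.
\item If $\Phi_1\le_\nu\Phi_2$ are simple, then
$\ovr_c(\Phi_1,G)\le\ovr_c(\Phi_2,G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r$ satisfy the condition defining $\ovr_c$, and fix $n$. Call a vertex $z$
vacant if $Q_{\{z\}}$ misses $C(\Phi,G^{(r)})$. Almost surely, finitely many
contours are entirely vacant. Let $F$ be their union. The vacant vertices
outside $F$ contain no contour, so they do not block. Hence some infinite
self-avoiding path has only finitely many vacant vertices. The closed cubes
along its tail form an unbounded connected subset of
$C(\Phi,G^{(r+\sqrt d/n)})$. Letting $n\to\infty$ proves the first statement.
For the second, apply Lemma~\ref{l:void} to each term of the sum.
\end{proof}

\subsection{Moment measures and the lower radius}
Let $Q_m=(-m,m]^d$ for integers $m\ge1$. Let $N_m(\Phi,G)$ count the finite
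sequences of distinct germs, all but possibly the last lying in $Q_m$, whose
grains form a chain from $O$ to $\partial Q_m$. Define
\[
\ur_c(\Phi,G)=\inf\Bigl\{r>0:\liminf_{m\to\infty}\sE N_m(\Phi,G^{(r)})>0\Bigr\}.
\]
Since the germs are required to lie in $Q_m$, the position of a grain relative
to its germ matters. We make the usual normalization $O\in G$, which is tacit in
\cite[Lemma~4.4]{BY11}.

\begin{prop}\label{p:lower}
\begin{enumerate}
\item If $\Phi$ is stationary and $G$ is almost surely a connected set
containing $O$, then $\ur_c(\Phi,G)\le r_c(\Phi,G)$.
\item If $\Phi_1\le_\alpha\Phi_2$ are simple, then
$\ur_c(\Phi_1,G)\ge\ur_c(\Phi_2,G)$ for any $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $C(\Phi,G^{(r)})$ percolates with positive probability, where
$r>0$. Every component contains a ball, hence a rational point. By stationarity,
$O$ lies in an unbounded component with some probability $\theta>0$. On this
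event take a shortest chain from $O$ to $\partial Q_m$. Its grains are distinct.
Those before the last avoid $\partial Q_m$ and have a connected union containing
$O$, so they lie in $Q_m$ together with their germs. Thus
$\sE N_m(\Phi,G^{(r)})\ge\theta$ for all $m$, which proves the first statement.

For the second, let $G_1,G_2,\dots$ be independent copies of $G$. Let
$A_n(r)$ be the set of tuples $x\in Q_m^{n-1}\times\R^d$ with distinct entries
such that the sets $x_i+G_i^{(r)}$ form a chain from $O$ to $\partial Q_m$. Then
\[
\sE N_m(\Phi_j,G^{(r)})=\sum_{n\ge1}\sE\,\alpha_j^n(A_n(r)),\qquad j=1,2.
\]
Let $s>r$. If $|y_i-x_i|\le s-r$, then $y_i+G_i^{(s)}\supset x_i+G_i^{(r)}$.
Since $Q_m$ is a union of dyadic cubes, every $x\in A_n(r)$ therefore lies in a
cell contained in $A_n(s)$. Lemma~\ref{l:moment} gives
$\alpha_1^n(A_n(r))\le\alpha_2^n(A_n(s))$. So
$\sE N_m(\Phi_1,G^{(r)})\le\sE N_m(\Phi_2,G^{(s)})$ for all $m$ and all $s>r$,
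and the claim follows.
\end{proof}

Together, the two propositions give \eqref{e:sandwich}.

\begin{cor}\label{c:sandwich}
Let $\Phi_1,\Phi_2$ be simple, with $\Phi_1$ stationary, and let $G$ be almost
surely a connected set containing $O$. If $\Phi_1\le_\nu\Phi_2$ and
$\Phi_1\le_\alpha\Phi_2$, in particular if $\Phi_1\le_{dcx}\Phi_2$, then
\[
\ur_c(\Phi_2,G)\le\ur_c(\Phi_1,G)\le r_c(\Phi_1,G)
\le\ovr_c(\Phi_1,G)\le\ovr_c(\Phi_2,G).
\]
\end{cor}

\section{Phase transition for sub-Poisson point processes}\label{s:transition}

In this section $\Phi$ need not be simple or stationary.

\subsection{An open path in a discrete model}
The following lemma is the planar case of the construction in \cite{DDGHS,GH},
stated without independence.

\begin{lem}\label{l:walk}
Let the sites of $\Z^2$ be open or closed at random. Suppose that for some
$q<1/8$ and every finite $A\subset\Z^2$,
\[
\sP(\text{all sites of $A$ are closed})\le q^{|A|}.
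\]
Then almost surely there is $h:\Z\to\Z$ such that, for every $i$, the site
$(i,h(i))$ is open and $|h(i+1)-h(i)|\le1$.
\end{lem}

\begin{proof}
Allow a walker to step from any site $(i,j)$ to $(i\pm1,j-1)$, and from a closed
site $(i,j)$ also to $(i,j+1)$. Let $S$ be the set of sites it can reach from
$(0,0)$.

Consider the self-avoiding walks from $(0,0)$ which consist of $n$ steps of
these three kinds and end at a non-negative height. At least $n/2$ of the steps
go up. Such a walk is specified by the times of its upward steps and by a choice
of left or right for at most $n/2$ other steps. So there are at most
$2^n2^{n/2}=8^{n/2}$ of them. Each is allowed with probability at most
$q^{n/2}$, because its upward steps start from distinct sites, which must all be
closed. As $\sum_n(8q)^{n/2}<\infty$, almost surely only finitely many of these
walks are allowed. Every site of $S$ is the end of an allowed self-avoiding
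walk, so the heights in $S$ are bounded above.

Diagonal steps reach every column, so $h(i)=\max\{j:(i,j)\in S\}$ is well
defined. The site $(i,h(i))$ is open, since otherwise the walker could go
higher. The diagonal steps from it give $h(i\pm1)\ge h(i)-1$.
\end{proof}

\subsection{$k$-percolation in the Boolean model}

\begin{prop}\label{p:perc}
Let $d\ge2$, $k\ge1$ and $\Phi\le_\nu\Phi_\lambda$. Then $C_k(\Phi,r)$
percolates almost surely for every
\[
r>c(\lambda,k):=(1+\sqrt2)\Bigl(\frac{(4k-1/k)\log2}{\lambda\kappa_d}\Bigr)^{1/d}.
\]
\end{prop}

\begin{proof}
Put $\rho=r/(1+\sqrt2)$ and $v=\kappa_d\rho^d$. Attach to $(i,j)\in\Z^2$ the
open ball of radius $\rho$ centred at $2\rho\,(i,j,0,\dots,0)$. These balls are
disjoint. Call a site closed if its ball holds fewer than $k$ points of $\Phi$.

Cut each ball into $2k-1$ Borel pieces of equal volume. At a closed site some
$k$ pieces are empty, and there are $\binom{2k-1}{k}\le4^{k-1}$ ways to choose
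$k$ pieces. Make such a choice at every site of a finite set $A$, apply the void
inequality to the union of the chosen pieces, and sum over the choices. This
gives
\[
\sP(\text{all sites of $A$ are closed})\le q^{|A|},\qquad
q=4^{k-1}\exp\Bigl(-\frac{k\lambda v}{2k-1}\Bigr).
\]
The condition $q<1/8$ reads $\lambda v>(4k-1/k)\log2$, that is,
$r>c(\lambda,k)$.

Take $h$ from Lemma~\ref{l:walk} and join the centres attached to the sites
$(i,h(i))$ by a polygonal line. Its segments have length at most $2\sqrt2\rho$.
So each point of the line is within $\sqrt2\rho$ of the centre attached to an
open site, and hence within $(1+\sqrt2)\rho=r$ of at least $k$ points of $\Phi$.
The line is an unbounded connected subset of $C_k(\Phi,r)$.
\end{proof}

\begin{prop}\label{p:nonperc}
If $\Phi\le_\alpha\Phi_\lambda$, then
$r_c(\Phi)\ge c(\lambda):=\frac12(\lambda\kappa_d)^{-1/d}$.\footnote{The bound
of \cite{BY14} is quoted in \cite{BY13,BY15} without the factor $1/2$. That is
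its form when points are joined at distance $r$. Here they are joined at
distance $2r$.}
\end{prop}

\begin{proof}
Let $r<c(\lambda)$, and choose $s>2r$ with $\lambda\kappa_ds^d<1$. Let $U_{n,R}$
be the open set of $n$-tuples with distinct entries such that $|x_1|<R$ and
$|x_{i+1}-x_i|<s$ for $i<n$. If $C_1(\Phi,r)$ percolates, then shortest chains
from one germ to distant ones show that, for some integer $R$, every $U_{n,R}$
contains a tuple of points of $\Phi$. But Lemma~\ref{l:moment} gives
\[
\alpha^n(U_{n,R})\le\lambda^n\|U_{n,R}\|
\le\lambda\kappa_dR^d\,(\lambda\kappa_ds^d)^{n-1}\longrightarrow0
\qquad(n\to\infty).
\]
So percolation has probability zero.
\end{proof}

This completes the proof of \eqref{e:transition}.

\begin{cor}\label{c:transition}
Let $d\ge2$ and $k\ge1$. If $\Phi$ is weakly sub-Poisson of intensity $\lambda$,
in particular if $\Phi\le_{dcx}\Phi_\lambda$, then
\[
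0<c(\lambda)\le r_c(\Phi)\le r_c^k(\Phi)\le c(\lambda,k)<\infty .
\]
For the lower bound it suffices that $\Phi\le_\alpha\Phi_\lambda$ or
$\Phi\le_{idcx}\Phi_\lambda$. For the upper bound it suffices that
$\Phi\le_\nu\Phi_\lambda$ or $\Phi\le_{ddcx}\Phi_\lambda$.
\end{cor}

\begin{rem}\label{r:constants}
The explicit bounds of \cite[Corollary~5.7]{BY11} are
\[
\tfrac12\bigl(\lambda(3^d-1)\bigr)^{-1/d}\le r_c(\Phi)\le
\sqrt d\,\bigl(\log(3^d-2)/\lambda\bigr)^{1/d}.
\]
Both follow from Corollary~\ref{c:transition}. For the first, note that
$\kappa_d\le2^d\le3^d-1$. For the second, the inequality $\Gamma(1+x)\le x^x$
for $x\ge1$ gives $\kappa_d\ge(2\pi/d)^{d/2}$. Hence the $d$th power of the
ratio of $c(\lambda,1)$ to the upper bound above is at most
\[
\Bigl(\frac{(1+\sqrt2)^2}{2\pi}\Bigr)^{d/2}\frac{\log8}{\log(3^d-2)}
\le\frac{(1+\sqrt2)^2\log8}{2\pi\log7}=0.991\ldots<1 .
\]
Moreover, $c(\lambda,1)/c(\lambda)=2(1+\sqrt2)(\log8)^{1/d}<7$ in every
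dimension $d\ge2$.
\end{rem}

\section{Concluding remarks}

One might hope to shorten the proof further by deducing the phase transition
from \eqref{e:sandwich} with $\Phi_2=\Phi_\lambda$. This route is proposed in
\cite{BY11}, and in \cite{BY13} the required property
$0<\ur_c(\Phi_\lambda)\le\ovr_c(\Phi_\lambda)<\infty$ is stated as a conjecture.
With the definition of $\ovr_c$ in \cite{BY11} it fails, because a fine lattice
has too many contours.

\begin{prop}\label{p:infinite}
For $d\ge2$ and $\lambda>0$ we have $\ovr_c(\Phi_\lambda)=\infty$.
\end{prop}

\begin{proof}
Identify $n^{-1}\Z^d$ with $\Z^d$, and let $e_1,\dots,e_d$ be the standard
basis. For $L\ge1$ put
\[
S=\{z\in\{0,\dots,5L\}^d:z_d=0\text{ or }z_1\in5\Z\},\qquad
T=\{5y+e_1:y\in\{1,\dots,L\}^d\}.
\]
For $J\subset T$, the set $S\cup J$ is finite and connected, and contains $O$.
Its outer vertex boundary $\partial_J$ blocks, so it contains a contour
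$\gamma_J$.

Let $t\in T$. The only neighbour of $t+e_1$ in $S\cup T$ is $t$. So if
$t\notin J$, then $t+e_1\notin\gamma_J$. If $t\in J$, walk from $O$ to $t$
inside $S\cup J$, then to $t+e_1$ and $t+2e_1$, and then forever in direction
$e_d$. This path meets $\partial_J$ only at $t+e_1$, so $t+e_1\in\gamma_J$.
Thus the $2^{L^d}$ contours $\gamma_J$ are distinct.

In the original scale all the sets $Q_{\gamma_J}$ lie in a cube of side
$(5L+4)/n$. For any $r>0$, the sum defining $\ovr_c(\Phi_\lambda)$ is therefore
at least
\[
2^{L^d}\exp\Bigl(-\lambda\Bigl(\frac{5L+4}{n}+2r\Bigr)^d\Bigr).
\]
Choose $n$ with $\lambda(5/n)^d<\log2$ and let $L\to\infty$.
\end{proof}

So the upper bound in \eqref{e:transition} cannot be read off from
\eqref{e:sandwich}. The proof in Section~\ref{s:transition} avoids this
obstruction by working on one grid, whose spacing is comparable to $r$.

\end{document}
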